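\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Desingularization of arbitrary vortex equilibria]{Smooth travelling, rotating and stationary solutions to the generalized SQG equation near arbitrary point vortex equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study solutions of
$$
\partial_t\theta+\nabla^\perp\psi\cdot\nabla\theta=0,\qquad \psi=(-\Delta)^{-s}\theta\qquad\text{in }\R^2\times\R,
$$
$0<s\le1$, that move rigidly. We prove that every relative equilibrium of the associated point vortex system is a limit of such solutions of class $C_c^\infty$, with exactly the same speed, intensities and centers. No non-degeneracy or symmetry is assumed, and the Euler equation $s=1$ is included. The main step is to replace one vortex by a cluster whose multipole moments can be adjusted up to any given order. This cluster carries an arbitrarily small mass of the opposite sign. For each $s$ we give an equilibrium for which the change of sign cannot be avoided when the intensities are prescribed.
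\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the generalized surface quasi-geostrophic equation
\begin{equation}\label{gsqg}
\left\{\begin{aligned}
&\partial_t\theta+u\cdot\nabla\theta=0,\\
&u=\nabla^\perp\psi,\quad \psi=(-\Delta)^{-s}\theta
\end{aligned}\right.
\qquad\text{in }\R^2\times\R,
\end{equation}
with $0<s\le1$ and $(a_1,a_2)^\perp=(a_2,-a_1)$. The stream function is $\psi=G_s*\theta$, where $G_s$ is the multiple of $|x|^{2s-2}$ (of $\log|x|$ if $s=1$) that satisfies
\[
\nabla G_s(x)=-C_s\frac{x}{|x|^{4-2s}},\qquad C_s=\frac{\Gamma(2-s)}{2^{2s-1}\pi\Gamma(s)}.
\]
For $s=\frac12$ this is the SQG equation \cite{CMT}, and for $s=1$ it is the Euler equation.

\medskip
When $\theta$ is concentrated near $k$ points $\xi_j(t)$, with intensities $m_j\ne0$, its evolution is modelled by the point vortex system
\begin{equation}\label{pv}
\dot\xi_j=\sum_{i\ne j}m_i\nabla^\perp G_s(\xi_j-\xi_i),\qquad j=1,\dots,k,
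\end{equation}
see \cite{MP,Ros}. We are interested in solutions of \eqref{gsqg} and \eqref{pv} that move rigidly. Let $\mathcal Q$ be the space of functions
\[
\Phi(x)=\frac\alpha2|x|^2+c\cdot x,\qquad \alpha\in\R,\ c\in\R^2.
\]
The flow $R_t$ of $-\nabla^\perp\Phi$ is a rotation with angular velocity $\alpha$ if $\alpha\ne0$, a translation if $\alpha=0\ne c$, and the identity if $\Phi=0$. For distinct points $b_1,\dots,b_k$, the curves $\xi_j=R_tb_j$ solve \eqref{pv} exactly when
\begin{equation}\label{equil}
\nabla\Phi(b_j)+\sum_{i\ne j}m_i\nabla G_s(b_j-b_i)=0,\qquad j=1,\dots,k.
\end{equation}
Such a configuration is a \emph{relative equilibrium}, and it is \emph{stationary} if $\Phi=0$. In the same way, $\theta(x,t)=\Theta(R_{-t}x)$ solves \eqref{gsqg} exactly when
\begin{equation}\label{steady}
\nabla^\perp(\Psi+\Phi)\cdot\nabla\Theta=0,\qquad\Psi=G_s*\Theta.
\end{equation}
The desingularization problem asks for regular solutions of \eqref{steady} close to $\sum m_j\delta_{b_j}$.

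\medskip
For the Euler equation this problem has a long history, for which we refer to \cite{SV,CLW}. Smooth travelling waves for $s=\frac12$ were found by Gravejat and Smets \cite{GS}. Ao, D\'avila, del Pino, Musso and Wei \cite{ADDMW} treated all $0<s<1$. They obtained $C^1$ solutions near the travelling pair, near the rotating polygon, and near every equilibrium that is non-degenerate up to translations, up to rotations, or within a symmetry class. Variational constructions for the pair and the polygon are given in \cite{GGS,CQZZ}. For vortex patches, the method of Hmidi and Mateu \cite{HM} was extended to general configurations by Hassainia and Wheeler \cite{HW} for $\frac12<s\le1$, and by Cuba \cite{Cuba} for $0<s\le\frac12$. These two papers allow the intensities and the speed to be among the unknowns, and require the linearization of \eqref{equil} to have maximal rank.

\medskip
The results we know of all need the equilibrium to be symmetric, non-degenerate, or stable in a variational or topological sense. However, degenerate equilibria exist for every $s$. For example, unit vortices at $(\pm\cos t,0)$, $(0,\pm\sin t)$ and a vortex of intensity $-2^{2s-3}$ at the origin solve \eqref{equil} with $\Phi=C_s|x|^2$ for all $0<t<\frac\pi2$. For $s=\frac12$ this is the continuum of Roberts \cite{Rob}. Also, every stationary equilibrium belongs to a family of dilates. Our aim is to show that no hypothesis on the equilibrium is needed.

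\subsection{Main result}

\begin{theorem}\label{main}
Let $0<s\le1$ and $\Phi\in\mathcal Q$, let $b_1,\dots,b_k$ be distinct points, and let $m_1,\dots,m_k\ne0$. If \eqref{equil} holds, then for every small $\ve>0$ there is a solution $\Theta_\ve\in C_c^\infty(\R^2)$ of \eqref{steady} such that
\begin{itemize}
\item[(i)] $\supp\Theta_\ve\subset\bigcup_{j=1}^kB_\ve(b_j)$;
\item[(ii)] $\int_{B_\ve(b_j)}\Theta_\ve=m_j$ and $\int_{B_\ve(b_j)}(x-b_j)\Theta_\ve=0$ for all $j$;
\item[(iii)] $\int_{\R^2}|\Theta_\ve|\le\sum_j|m_j|+\ve$, and $m_j\Theta_\ve\ge0$ in $B_\ve(b_j)$ for $j\ge2$.
\end{itemize}
In particular $\Theta_\ve\rightharpoonup\sum m_j\delta_{b_j}$ in the sense of measures. Conversely, if solutions $\Theta_\ve\in C_c^\infty$ of \eqref{steady} satisfy {\rm(i)}, are bounded in $L^1$, and converge to $\sum m_j\delta_{b_j}$, then \eqref{equil} holds.
\end{theorem}

Theorem~\ref{main} contains the existence statements of \cite[Theorems 1.1--1.5]{ADDMW}. It removes their non-degeneracy assumptions, replaces $C^1$ by $C^\infty$, fixes the intensities and centers exactly, and covers $\Phi=0$ and $s=1$. The solutions involve several length scales, and we claim no bound on $\|\Theta_\ve\|_\infty$ and no symmetry.

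Smooth nonradial stationary SQG solutions of finite energy were obtained recently by Castro, Fern\'andez and Garc\'ia \cite{CFG}. Applied to the intensities $1,-2^{2s-3},1$ at $(-1,0),(0,0),(1,0)$, Theorem~\ref{main} gives such solutions with $\theta$ compactly supported, for every $s$.

\subsection{The sign of the vortices}

By (ii) and (iii), $\Theta_\ve$ has the sign of $m_j$ near $b_j$, except for a mass of at most $\ve$ near one vortex, which we are free to choose. In the non-degenerate case this exception is not needed. System \eqref{equil} says that $\mathbf b=(b_1,\dots,b_k)$ is a critical point of
\[
\mathcal H(\mathbf b)=\sum_jm_j\Phi(b_j)+\sum_{i<j}m_im_jG_s(b_i-b_j).
\]
Fix a radial nonincreasing function $\theta_*\in C_c^\infty(\R^2)$, constant near $0$, with $\{\theta_*>0\}=B_1$ and $\int\theta_*=1$. The next statement is a by-product of our proof. It is a $C^\infty$ version of \cite[Theorems 1.4 and 1.5]{ADDMW}.

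\begin{theorem}\label{nondeg}
Let $k\ge2$ and $\Phi\ne0$, and let $\mathbf b$ be a critical point of $\mathcal H$ at which $D^2\mathcal H$ has a one-dimensional kernel. For small $\ve>0$, equation \eqref{steady} has a solution
\[
\Theta_\ve(x)=\sum_j\frac{m_j}{\ve^2}\,\theta_{j,\ve}\Big(\frac{x-b_{j,\ve}}\ve\Big),\qquad 0\le\theta_{j,\ve}\in C_c^\infty(B_2),\quad\int\theta_{j,\ve}=1,
\]
with $|b_{j,\ve}-b_j|+\|\theta_{j,\ve}-\theta_*\|_\infty\le C\ve$.
\end{theorem}

For general equilibria the change of sign cannot be removed from Theorem~\ref{main}, even if the centers are allowed to move.

\begin{theorem}\label{sharp}
For each $0<s\le1$ there are a stationary equilibrium and $\ve>0$ with the following property. Equation \eqref{steady} with $\Phi=0$ has no solution $\Theta\in C_c^\infty(\bigcup_jB_\ve(b_j))$ such that
\begin{equation}\label{signed}
\int_{B_\ve(b_j)}\Theta=m_j\quad\text{and}\quad m_j\Theta\ge0\ \text{ in }B_\ve(b_j)\qquad\text{for all }j.
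\end{equation}
If $s=1$, every stationary equilibrium with $k\ge2$ has this property.
\end{theorem}

We do not know whether a change of sign is ever necessary if the intensities are only required to converge to $m_j$.

\subsection{A vortex with adjustable moments}

The usual reduction solves the finite-dimensional part of the problem by moving the points $b_j$, and this is where non-degeneracy enters. We keep the points fixed and change the inner structure of the first vortex instead. The velocity that this vortex induces at $b_2,\dots,b_k$ is a list of its moments against finitely many analytic functions. At a small scale these functions look like polynomials of some degree $L$. It is therefore enough to build a steady cluster whose moments up to order $L$ are those of a point mass and can be varied independently.

Our cluster is a point vortex surrounded by many weak vortex pairs and one weak ring. Each pair travels against the current of the central vortex at just the speed needed to stay at rest. The strengths of the pairs control the moments, and the ring cancels the radial moments that the pairs create. At the end all point vortices are replaced by smooth cores.

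Two ingredients are borrowed. We recover the last three equations from conservation laws, as in \cite{HW}. The ring is a small function of the stream function on a band of closed streamlines, a familiar way of perturbing steady flows (see for instance \cite{EH}).

\medskip
Section~\ref{s:ansatz} describes the cluster, and Section~\ref{s:blocks} constructs the ring and the cores. In Section~\ref{s:proof} we deduce Theorem~\ref{main} from three propositions, which are proved in Sections~\ref{s:linear} and~\ref{s:nl}. Theorems~\ref{nondeg} and~\ref{sharp} are proved in Section~\ref{s:sign}.

\section{An ansatz for concentrated solutions of \texorpdfstring{\eqref{steady}}{(1.4)}}\label{s:ansatz}

Put $\beta=2-2s\in[0,2)$. After dividing $G_s$ and $\Phi$ by $C_s$, we can work with the kernel
\[
G(x)=\beta^{-1}|x|^{-\beta}\quad(\beta>0),\qquad G(x)=-\log|x|\quad(\beta=0),
\]
for which $\nabla G(x)=-x|x|^{-\beta-2}$. We identify $\R^2$ with $\mathbb C$ and write $y\wedge v=y_1v_2-y_2v_1$ and $\partial_\vt=y\wedge\nabla$. Functions defined on a subset of the plane are extended by zero in convolutions.

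Rigid motions preserve $\iint G(x-y)\Theta(x)\Theta(y)$. Hence
\begin{equation}\label{self}
\int\Theta\,\nabla^\perp(G*\Theta)\cdot\nabla\chi=0\qquad\text{for }\Theta\in C_c^\infty,\ \chi\in\mathcal Q.
\end{equation}
Suppose that a solution of \eqref{steady} is a sum of functions $\Theta_j\in C_c^\infty$ with disjoint supports. Then $\nabla^\perp(\Psi+\Phi)\cdot\nabla\Theta_j=0$. Multiplying by $x$ and using \eqref{self}, we get
\begin{equation}\label{force}
\int\Theta_j\,\nabla\Big(\Phi+\sum_{i\ne j}G*\Theta_i\Big)=0.
\end{equation}
Letting the supports shrink proves the converse part of Theorem~\ref{main}.

\medskip
We turn to the direct part. After a translation and a division of $\Theta$ and $\Phi$ by $m_1$, we may assume that $b_1=0$ and $m_1=1$. Consider the $2k+1$ functions
\begin{equation}\label{basis}
1,\quad x_1,\quad x_2,\quad (\partial_lG)(b_j-x)\qquad(l=1,2,\ \ j=2,\dots,k).
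\end{equation}
They are analytic outside $\{b_2,\dots,b_k\}$, and their singularities show that they are linearly independent. Let $\mathcal F$ be their span. No nonzero element of $\mathcal F$ vanishes to infinite order at $0$. Choose a basis $f_1,\dots,f_{2k+1}$ of $\mathcal F$ adapted to the filtration by the order of vanishing at $0$. Then, locally uniformly,
\begin{equation}\label{lead}
\rho^{-d_i}f_i(\rho y)\to P_i(y)\qquad\text{as }\rho\to0,
\end{equation}
where the $P_i$ are linearly independent homogeneous polynomials of degrees $d_i$. Let $L=\max d_i$, and let $\mathcal P$ be the space of polynomials of degree at most $L$.

We work in the variable $y=x/\rho$. If $\Theta(y)$ solves \eqref{steady} with $\Phi_\rho(y)=\rho^\beta\Phi(\rho y)$ in place of $\Phi$, then $\rho^{-2}\Theta(x/\rho)$ solves \eqref{steady}. The points $b_j'=b_j/\rho$ form an equilibrium for $\Phi_\rho$. The first vortex feels the field
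\[
\phi_\rho=\Phi_\rho+\sum_{j\ge2}m_jG(\cdot-b_j')-C_\rho,
\]
where the constant $C_\rho$ is chosen so that $\phi_\rho(0)=0$. Since $\nabla\phi_\rho(y)=\rho^{\beta+1}\nabla\phi_1(\rho y)$,
\begin{equation}\label{far}
\phi_\rho\to0\quad\text{in }C^1_{\rm loc}(\R^2)\quad\text{as }\rho\to0.
\end{equation}

\medskip
The cluster consists of a unit vortex at $0$, of $K$ pairs, and of a ring. Its size as a perturbation of $\delta_0$ is measured by a small parameter $\eta>0$.

The $\nu$-th pair has a position $z_\nu=r_\nu e^{\ii\vt_\nu}$ with $r_\nu\ge1$, a strength $p_\nu>0$, and three corrections $u_\nu\in[-1,1]^3$. With $\tau_\nu=(\eta p_\nu)^{1/(\beta+2)}$, it is the measure $\sigma_\nu=\mu_\nu^+\delta_{z_\nu^+}+\mu_\nu^-\delta_{z_\nu^-}$, where (omitting the index $\nu$)
\begin{equation}\label{pair}
\begin{aligned}
z^+&=z\,(1+\tau+\ii\tau^{5/2}u_3),&\qquad \mu^+&=\tau^{\beta+1}(1+\tau^{3/2}u_1),\\
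z^-&=z,&\mu^-&=-\Big(\frac{\tau}{1+\tau}\Big)^{\beta+1}(1+\tau^{3/2}u_2).
\end{aligned}
\end{equation}
We have $\mu^++\mu^-=\tau^{\beta+2}(\beta+1+O(\tau^{1/2}))$ and $\mu^+(z^+-z^-)=\tau^{\beta+2}z(1+O(\tau^{3/2}))$. Thus, for $f$ of class $C^2$ near $z_\nu$,
\begin{equation}\label{dipole}
\int f\,d\sigma_\nu=\eta p_\nu\big(Df(z_\nu)+O(\tau_\nu^{1/2}\|f\|_{C^2})\big),\qquad Df:=y\cdot\nabla f+(\beta+1)f.
\end{equation}

The ring lies in $A=\{\frac14<|y|<\frac12\}$. Choose radial functions $\omega_l\in C_c^\infty(A)$, $0\le l\le L/2$, such that $\int|y|^{2l'}\omega_l$ equals $1$ if $l=l'$ and $0$ for the other $l'\le L/2$. At main order the ring will be $\eta\sum\gamma_l\omega_l$, where the $\gamma_l$ are real parameters.

The radii $r_\nu$ will be fixed and $\vt_1=0$. The remaining parameters are $u=(u_\nu)$ and
\[
\lambda=(\vt_2,\dots,\vt_K,\ p_1,\dots,p_K,\ \gamma).
\]
By \eqref{dipole}, we expect the torques on the pairs and the moments of the cluster to be governed by
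\begin{align}
\mathcal T_\nu(\lambda)&=\sum_{\nu'\ne\nu}p_{\nu'}W(z_\nu,z_{\nu'}),\qquad W(z,z')=D_zD_{z'}\partial_\vt G(z-z'),\label{T}\\
\mathcal M(\lambda)[P]&=\sum_\nu p_\nu DP(z_\nu)+\sum_l\gamma_l\int P\omega_l,\qquad P\in\mathcal P.\label{M}
\end{align}
In \eqref{T} the derivative $\partial_\vt$ acts on $z$.

\section{The building blocks}\label{s:blocks}

We begin with the ring. Write $\omega_l=g_l(G)$, where $g_l$ is smooth with compact support in the open interval $G(A)$.

\begin{lemma}\label{ring}
There is $\ve_0>0$ such that, for $|\gamma|<\ve_0$ and $e\in C(\bar A)$ with $\|e\|_\infty<\ve_0$, the equation
\[
h=\sum_l\gamma_l\,g_l(G+G*h+e)\qquad\text{in }\bar A
\]
has a unique solution $h=h[\gamma,e]$ in the unit ball of $C(\bar A)$. It vanishes near $\partial A$, it is Lipschitz in $(\gamma,e)$, and
\begin{equation}\label{ringest}
\Big\|h[\gamma,e]-\sum_l\gamma_l\omega_l\Big\|_\infty\le C|\gamma|\,(|\gamma|+\|e\|_\infty).
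\end{equation}
\end{lemma}

\begin{proof}
The right-hand side has size $O(|\gamma|)$ and Lipschitz constant $O(|\gamma|)$ in $(h,e)$, so the contraction principle applies. Since $\|G*h+e\|_{C(\bar A)}\le C(|\gamma|+\|e\|_\infty)$, we obtain \eqref{ringest}. For the same reason, near $\partial A$ the argument of $g_l$ lies outside its support.
\end{proof}

The cores are perturbations of the profile $\theta_*$ fixed in the introduction. Convolution with $G$ acts on the angular Fourier mode $n\ge1$ through the symmetric kernel
\[
G_n(r,r')=\int_{-\pi}^\pi G(r-r'e^{\ii t})\cos nt\,dt=\int_{-\pi}^\pi\frac{\sin nt}{n}\,\frac{rr'\sin t}{|r-r'e^{\ii t}|^{\beta+2}}\,dt\qquad(r\ne r').
\]
Since $|\sin nt|<n|\sin t|$ almost everywhere for $n\ge2$,
\begin{equation}\label{Gn}
G_1>0,\qquad|G_n|<G_1\quad(n\ge2).
\end{equation}
The radial function $\psi_*=G*\theta_*$ satisfies $\psi_*'(r)=\int G_1(r,r')\theta_*'(r')r'\,dr'<0$ for $r>0$. Therefore $\theta_*=F(\psi_*)$, where $F\in C^\infty(\R)$ is nondecreasing and is positive exactly on $I=(\psi_*(1),\infty)$. Let $V=F'(\psi_*)\ge0$. Then $V=0$ outside $B_1$, and
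\begin{equation}\label{mode1}
|\psi_*'(r)|=\int G_1(r,r')V(r')|\psi_*'(r')|\,r'\,dr'.
\end{equation}

\begin{proposition}\label{core}
For $e$ near $0$ in $C(\bar B_2)$ there are $\theta[e]\in C(\bar B_2)$, $v[e]\in\R^2$ and $F_e\in C^\infty(\R)$ such that $\theta=\theta[e]$ satisfies
\[
\theta=F_e\big(G*\theta+e-v[e]\cdot y\big)\ \text{ in }\bar B_2,\qquad\int\theta=1,\qquad\int y\,\theta=0.
\]
Moreover $\theta\ge0$ and $\supp\theta\subset\bar B_{3/2}$. The maps $\theta[\cdot]$ and $v[\cdot]$ are $C^1$, and $\theta[0]=\theta_*$.
\end{proposition}

\begin{proof}
We take $F_e=F+f$ with $f\in C_c^\infty(I)$. The linearization of the three equations in $(\theta,v,f)$, at $(\theta_*,0,0)$ and $e=0$, is
\[
\mathcal L(\dot\theta,\dot v,\dot f)=\Big(\dot\theta-V(G*\dot\theta-\dot v\cdot y)-\dot f(\psi_*),\ \int\dot\theta,\ \int y\,\dot\theta\Big).
\]
We claim that $\mathcal L$ is onto $C(\bar B_2)\times\R\times\R^2$. Convolution with $G$ is compact on $C(\bar B_2)$, so $\mathcal L(\cdot,0,0)$ is Fredholm and the range of $\mathcal L$ is closed. Let $(\varphi,l_0,l)$ annihilate the range, where $\varphi$ is a measure on $\bar B_2$. Then
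\[
\varphi=G*(V\varphi)-l_0-l\cdot y,\qquad\int y\,V\varphi=0,\qquad\int f(\psi_*)\varphi=0\quad\text{for all }f\in C_c^\infty(I).
\]
Repeated use of Young's inequality in the first equation shows that $\varphi$ is a continuous function.

\medskip\noindent
{\bf Step 1.} The mode $0$ and the multipliers. By the third equation, the circular mean $\bar\varphi$ vanishes in $B_1$. Hence $V\bar\varphi=0$, and the first equation gives $\bar\varphi=-l_0$. So $l_0=0$ and $\bar\varphi=0$. Next, multiply the first equation by $\partial_i\theta_*=V\partial_i\psi_*$ and integrate. The terms containing $\varphi$ cancel, and we get $l=0$.

\medskip\noindent
{\bf Step 2.} The modes $n\ge1$. Let $\varphi_n(r)$ be the coefficient of $\cos n\vt$ or of $\sin n\vt$ in $\varphi$. Then $\varphi_n(r)=\int G_n(r,r')V\varphi_n\,r'\,dr'$. We use a Perron--Frobenius argument. By \eqref{Gn} and \eqref{mode1},
\begin{align*}
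\int V|\psi_*'|\,|\varphi_n|\,r\,dr&\le\iint|G_n(r,r')|\,(V|\psi_*'|)(r)\,(V|\varphi_n|)(r')\,rr'\,dr\,dr'\\
&\le\int V|\psi_*'|\,|\varphi_n|\,r'\,dr'.
\end{align*}
For $n\ge2$, the second inequality is strict unless $V\varphi_n=0$. For $n=1$, equality in the first one forces $V\varphi_1$ to have a constant sign, and then $\int yV\varphi=0$ gives $V\varphi_1=0$. Thus $V\varphi=0$ and $\varphi=0$, which proves the claim.

\medskip
Since $\mathcal L(\cdot,0,0)$ is Fredholm, $\mathcal L$ is still onto when $\dot f$ is restricted to a suitable finite-dimensional space $\mathcal Y\subset C_c^\infty(I)$, and its kernel is then finite-dimensional. The implicit function theorem gives $C^1$ maps $e\mapsto(\theta,v,f)$ with $f\in\mathcal Y$. For small $f\in\mathcal Y$ we have $F+f\ge0$, because $F>0$ on $I$. For small $e$ and $|y|\ge\frac32$, the argument of $F+f$ is less than $\psi_*(1)$, so $\theta(y)=0$.
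\end{proof}

\section{Construction of the cluster: the proof of Theorem~\ref{main}}\label{s:proof}

The first ingredient concerns the limit problem \eqref{T}--\eqref{M}.

\begin{proposition}\label{limit}
There are $K$, radii $r_1,\dots,r_K\ge1$, and a parameter $\lambda_0$ with distinct $z_\nu$ and all $p_\nu>0$, such that the map
\[
\lambda\mapsto(\mathcal T_2,\dots,\mathcal T_K,\mathcal M)\in\R^{K-1}\times\mathcal P^*
\]
vanishes at $\lambda_0$ and has a surjective differential there.
\end{proposition}

The proof is in Section~\ref{s:linear}. The second ingredient replaces point vortices by smooth cores of radius comparable to $a$, at the price of one residual vector for each core.

\begin{proposition}\label{glue}
Fix $\Phi\in\mathcal Q$ and $C_0\in\R$. Suppose that finitely many distinct points $\xi_n\notin\bar A$, masses $M_n\ne0$ and a vector $\gamma$ depend continuously on a parameter in a compact set. Assume that $|\gamma|<\ve_0$ and that $e=\sum M_nG(\cdot-\xi_n)+\Phi-C_0-G$ satisfies $\|e\|_{C(\bar A)}<\ve_0$. Let $h=h[\gamma,e]$ and
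\[
v_n^0=\nabla\Big(\Phi+G*h+\sum_{n'\ne n}M_{n'}G(\cdot-\xi_{n'})\Big)(\xi_n).
\]
Then for small $a>0$ there are $h_a\in C_c^\infty(A)$, $0\le\theta_n\in C_c^\infty(B_2)$ and $v_n\in\R^2$, continuous in the parameter for the uniform norm, with $\int\theta_n=1$, $\int y\,\theta_n=0$ and
\begin{equation}\label{close}
\|h_a-h\|_\infty+\|\theta_n-\theta_*\|_\infty+|v_n-v_n^0|\le Ca,
\end{equation}
such that $\Theta_n=M_na^{-2}\theta_n((y-\xi_n)/a)$ and $\Theta=h_a+\sum\Theta_n$ satisfy
\begin{equation}\label{proj}
\nabla^\perp(G*\Theta+\Phi)\cdot\nabla\Theta=\sum_nv_n^\perp\cdot\nabla\Theta_n.
\end{equation}
Moreover,
\begin{equation}\label{cons}
\sum_nM_nv_n^\perp\cdot\nabla\chi(\xi_n)=\int\Theta\,\nabla^\perp\Phi\cdot\nabla\chi\qquad\text{for all }\chi\in\mathcal Q.
\end{equation}
The same is true without the ring, that is, with $h=h_a=0$ and no condition involving $A$.
\end{proposition}

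We now set up the reduced problem. The $P_i$ are linearly independent, so by Proposition~\ref{limit} the map
\[
\lambda\mapsto(\mathcal T_2,\dots,\mathcal T_K,\mathcal M[P_1],\dots,\mathcal M[P_{2k+1}])
\]
has a surjective differential at $\lambda_0$. Choose an affine subspace through $\lambda_0$ on which this differential is bijective. In it, choose a closed ball $\mathcal B$ centered at $\lambda_0$, so small that the map is a diffeomorphism near $\mathcal B$, the $z_\nu$ remain distinct, and the $p_\nu$ remain positive. Our parameters are
\[
(\lambda,u)\in\Lambda:=\mathcal B\times[-1,1]^{3K}.
\]

We apply Proposition~\ref{glue} with $\Phi_\rho$, $C_\rho$ and $\eta\gamma$ in place of $\Phi$, $C_0$ and $\gamma$, to the following vortices:
\[
\text{mass }1\text{ at }0,\qquad\text{mass }\mu_\nu^\pm\text{ at }z_\nu^\pm,\qquad\text{mass }m_j\text{ at }b_j'\quad(j\ge2).
\]
Here $e=\sum_\nu G*\sigma_\nu+\phi_\rho$. By \eqref{dipole} and \eqref{far}, the hypotheses hold if we take first $\eta$ small and then $\rho$ small. Denote the residual vectors of the three groups by $v_c$, $v_\nu^\pm$ and $\hat v_j$. Let $\Theta^c$ be the sum of the ring and the cores of the first two groups. Define a linear form $E$ on $\mathcal F$ by its values on the basis \eqref{basis}:
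\[
E(1)=\int\Theta^c-1,\qquad E(x_l)=\rho\int y_l\,\Theta^c,\qquad E\big((\partial_lG)(b_j-\cdot)\big)=\rho^{-\beta-1}(\hat v_j)_l.
\]
Let $\mathcal G_{\eta,\rho,a}$ be the continuous map on $\Lambda$ with components
\begin{align}
&r_\nu^{\beta+2}\tau_\nu^{-3/2}\,v_\nu^-/z_\nu\in\mathbb C,\qquad r_\nu^\beta\tau_\nu^{-3/2}\,z_\nu^+\cdot v_\nu^+,&&1\le\nu\le K,\label{Ga}\\
&\eta^{-2}p_\nu^{-1}\big(\mu_\nu^+z_\nu^+\wedge v_\nu^++\mu_\nu^-z_\nu^-\wedge v_\nu^-\big),&&2\le\nu\le K,\label{Gb}\\
&\eta^{-1}\rho^{-d_i}E(f_i),&&1\le i\le2k+1.\label{Gc}
\end{align}
Let $\mathcal G_0$ be the map whose corresponding components are
\[
u_{\nu,1}+\ii u_{\nu,3},\quad u_{\nu,2};\qquad\mathcal T_\nu(\lambda);\qquad\mathcal M(\lambda)[P_i].
\]

\begin{proposition}\label{expand}
We have
\[
\lim_{\eta\to0}\ \limsup_{\rho\to0}\ \limsup_{a\to0}\ \sup_\Lambda|\mathcal G_{\eta,\rho,a}-\mathcal G_0|=0.
\]
\end{proposition}

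Propositions~\ref{glue} and~\ref{expand} are proved in Section~\ref{s:nl}.

\begin{proof}[Proof of Theorem~\ref{main}]
The map $\mathcal G_0$ has a single zero in $\Lambda$, namely $(\lambda_0,0)$, and this zero is interior and non-degenerate. Take $\eta$, then $\rho$, then $a$ small. By Proposition~\ref{expand} and Brouwer degree, $\mathcal G_{\eta,\rho,a}$ has a zero in $\Lambda$. We claim that all residual vectors vanish there.

By \eqref{Gc}, $E=0$. Thus $\hat v_j=0$ for $j\ge2$, and $\Theta^c$ has mass $1$ and first moment $0$. By \eqref{Ga}, $v_\nu^-=0$ and $z_\nu^+\cdot v_\nu^+=0$ for all $\nu$. Then \eqref{Gb} gives $v_\nu^+=0$ for $\nu\ge2$. It remains to consider $v_c$ and $z_1^+\wedge v_1^+$.

For $\chi\in\mathcal Q$ the function $\nabla^\perp\Phi_\rho\cdot\nabla\chi$ is affine. The right-hand side of \eqref{cons} therefore equals
\[
\sum_{j=1}^km_j(\nabla^\perp\Phi_\rho\cdot\nabla\chi)(b_j')=-\sum_{i<j}m_im_j\nabla^\perp G(b_j'-b_i')\cdot\big(\nabla\chi(b_j')-\nabla\chi(b_i')\big)=0,
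\]
where we used \eqref{equil}. The choice $\chi=|y|^2/2$ in \eqref{cons} gives $z_1^+\wedge v_1^+=0$, so $v_1^+=0$. The choices $\chi=y_1,y_2$ then give $v_c=0$. This proves the claim.

By \eqref{proj}, $\Theta_\ve(x)=\rho^{-2}\Theta(x/\rho)$ is a $C_c^\infty$ solution of \eqref{steady}. The support of $\Theta^c$ lies in a fixed ball, so (i) holds for small $\rho$. We have already checked (ii) for $j=1$. For $j\ge2$, (ii) and the sign condition follow from Proposition~\ref{glue}. Finally,
\[
\int|\Theta_\ve|-\sum_j|m_j|\le\sum_\nu(|\mu_\nu^+|+|\mu_\nu^-|)+\|h_a\|_{L^1},
\]
and this is less than $\ve$ if $\eta$ and $a$ are small.
\end{proof}

\section{Linear theory for the limit problem}\label{s:linear}

This section contains the proof of Proposition~\ref{limit}. For $z=re^{\ii\vt}$ and $z'=r'e^{\ii\vt'}$, put
\[
w=\log(r/r'),\qquad t=\vt-\vt',\qquad Q=2\cosh w-2\cos t,\qquad\kappa=1+\beta/2.
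\]
Then $|z-z'|^2=rr'Q$ and $\partial_\vt G(z-z')=-(rr')^{-\beta/2}Q^{-\kappa}\sin t$. On functions of the form $(rr')^{-\beta/2}g(w,t)$, the operators $D_z$ and $D_{z'}$ act on $g$ as $\kappa+\partial_w$ and $\kappa-\partial_w$. Hence
\begin{equation}\label{W}
W(z,z')=-(rr')^{-\beta/2}\,\sin t\,(\kappa^2-\partial_w^2)Q^{-\kappa}.
\end{equation}
In particular $W$ is odd in $t$, and $W(z,z')\to0$ as $|z'|\to\infty$ with $|z|=1$. Fix an integer $N>2L$, and let $\zeta_n=e^{2\pi\ii(n-1)/N}$ for $n=1,\dots,N$.

\begin{lemma}\label{stiff}
{\rm(a)} If $r=r'=1$, then $\partial_tW>0$ for $0<t<2\pi$.

{\rm(b)} The zeros of $S(r)=\sum_n\partial_tW(r,\zeta_n)$ in $(1,\infty)$ are isolated.
\end{lemma}

\begin{proof}
For $w=0$, \eqref{W} reads $W=-\sin t\,(\kappa^2Q^{-\kappa}+2\kappa Q^{-\kappa-1})$, with $Q=4\sin^2\frac t2$. This is a positive combination of the functions $-\cos\frac t2\,(\sin\frac t2)^{-m}$ with $m=2\kappa\pm1>0$. Each of them has a positive derivative, which proves (a).

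The function $S$ is analytic on $(1,\infty)$. As $r\downarrow1$, the terms with $n\ne1$ stay bounded, while the term $n=1$ is
\[
-r^{-\beta/2}(\kappa^2-\partial_w^2)\big(2\sinh\tfrac w2\big)^{-2\kappa}\sim2\kappa(2\kappa+1)w^{-2\kappa-2}.
\]
So $S\not\equiv0$, and (b) follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{limit}]
We place $N$ \emph{inner} pairs of strength $1$ at $z_n=\zeta_n$. We place \emph{outer} pairs of a common strength $p\ge0$ at the points $r\zeta_1,\dots,r\zeta_N$, where $r$ runs over a finite subset $\mathcal R$ of $\{r>1:S(r)\ne0\}$, to be chosen. Finally we put
\[
\gamma_l=-(2l+\beta+1)\sum_\nu p_\nu r_\nu^{2l}.
\]
Call this parameter $\lambda(p)$.

Since $W$ is odd in $t$, all $\mathcal T_\nu$ vanish at $\lambda(p)$. Since $N>L$, the number $\mathcal M(\lambda(p))[P]$ depends only on the circular means of $P$. It is zero for $P=|y|^{2l}$ by the choice of $\gamma_l$. Hence $\mathcal M(\lambda(p))=0$.

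The expressions \eqref{T} and \eqref{M} are smooth for all real strengths, and surjectivity is an open condition. It is therefore enough to choose $\mathcal R$ so that the differential is onto at $\lambda(0)$, and then to take $\lambda_0=\lambda(p)$ with $p>0$ small. We examine three kinds of variations at $\lambda(0)$.

\medskip\noindent
{\bf Step 1.} The outer angles. The outer strengths are zero, so varying an outer angle $\vt_\nu$ changes only $\mathcal T_\nu$, and it does so at the rate $S(r_\nu)\ne0$. We may thus disregard the outer torques.

\medskip\noindent
{\bf Step 2.} The inner angles. A variation $\dot\vt=(\dot\vt_2,\dots,\dot\vt_N)$, with $\dot\vt_1=0$, changes the inner torques by
\[
(B\dot\vt)_n=\sum_{n'\ne n}\partial_tW(\zeta_n,\zeta_{n'})(\dot\vt_n-\dot\vt_{n'}),\qquad n=2,\dots,N.
\]
The coefficients are symmetric, and they are positive by Lemma~\ref{stiff}(a). So $B$ is positive definite.

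\medskip\noindent
{\bf Step 3.} The outer strengths. Increase at unit rate the strength of the outer pair at $z$. At the same time, vary the inner angles by
\[
\dot\vt(z)=-B^{-1}\big(W(\zeta_n,z)\big)_{n=2}^N.
\]
The inner torques $\mathcal T_2,\dots,\mathcal T_N$ do not change, and $\mathcal M$ changes by the linear form
\[
\ell_z[P]=DP(z)+\sum_{n=2}^N\dot\vt_n(z)\,\partial_\vt DP(\zeta_n).
\]
This form does not depend on $\mathcal R$, and $\dot\vt(z)\to0$ as $|z|\to\infty$.

We claim that the forms $\ell_{r\zeta_n}$, with $r>1$, $S(r)\ne0$ and $1\le n\le N$, span $\mathcal P^*$. Suppose that they all vanish at $P$. By Lemma~\ref{stiff}(b), each polynomial $r\mapsto DP(r\zeta_n)$ tends to zero along a sequence $r\to\infty$, so it is identically zero. Every homogeneous component of $DP$ then vanishes at $\zeta_1,\dots,\zeta_N$. On the unit circle such a component is a trigonometric polynomial of degree at most $L<N/2$, so $DP=0$. Since $D$ multiplies homogeneous polynomials by positive numbers, $P=0$. This proves the claim.

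\medskip
Finitely many of these forms already span $\mathcal P^*$. Let $\mathcal R$ be the set of their radii. Steps 1--3 show that the differential at $\lambda(0)$ is onto.
\end{proof}

\section{Proof of Propositions~\ref{glue} and~\ref{expand}}\label{s:nl}

\begin{proof}[Proof of Proposition~\ref{glue}]
Consider the complete metric space of tuples $((\theta_n),h_a)$ with $\theta_n\in C(\bar B_2)$, $h_a\in C(\bar A)$ and
\[
\|\theta_n-\theta_*\|_\infty\le1,\qquad\int\theta_n=1,\qquad\|h_a\|_\infty\le1.
\]
For such a tuple define $\Theta_n$ and $\Theta$ as in the statement, and let $U=G*\Theta+\Phi$ and $U_n=U-G*\Theta_n$. Put
\begin{align*}
e_n(\zeta)&=M_n^{-1}a^\beta\big(U_n(\xi_n+a\zeta)-U_n(\xi_n)\big)&&\text{on }\bar B_2,\\
\tilde e&=\sum_nG*\Theta_n+\Phi-C_0-G&&\text{on }\bar A.
\end{align*}
The points $\xi_n$ stay at a positive distance from each other and from $\bar A$. So $\nabla U_n$ on $\bar B_{2a}(\xi_n)$ is an affine function of the tuple, with bounds independent of $a$. Also,
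\[
\tilde e-e=\sum_nM_n\int\big(G(\cdot-\xi_n-a\zeta)-G(\cdot-\xi_n)\big)\theta_n(\zeta)\,d\zeta.
\]
Hence $e_n$ and $\tilde e-e$ have size $O(a)$ and Lipschitz constant $O(a)$ as functions of the tuple. By Lemma~\ref{ring} and Proposition~\ref{core}, the map
\[
((\theta_n),h_a)\mapsto\big((\theta[e_n]),h[\gamma,\tilde e]\big)
\]
is a contraction for small $a$, uniformly in the parameter. Its fixed point is continuous in the parameter and satisfies the first two bounds in \eqref{close}.

Let $v_n=M_na^{-\beta-1}v[e_n]$. We have $(G*\Theta_n)(\xi_n+a\zeta)=M_na^{-\beta}(G*\theta_n)(\zeta)+\text{const}$. The equation in Proposition~\ref{core} therefore says that $\Theta_n$ is a smooth function of $U-v_n\cdot y$ in $B_{2a}(\xi_n)$. Likewise $h_a=\sum\gamma_lg_l(U-C_0)$ in $A$. Each piece is compactly supported in its own region, and the potential of the other pieces is smooth there. Convolution with $G$ sends bounded functions to H\"older functions, and it gains $2s$ derivatives in H\"older spaces of non-integer order. By iteration all the pieces are $C^\infty$. Consequently
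\[
\nabla^\perp U\cdot\nabla h_a=0,\qquad\nabla^\perp(U-v_n\cdot y)\cdot\nabla\Theta_n=0,
\]
which gives \eqref{proj}.

Multiply the last equation by $y$, integrate, and use \eqref{self}. This gives
\[
v_n=\int\theta_n(\zeta)\nabla U_n(\xi_n+a\zeta)\,d\zeta=v_n^0+O(a),
\]
which completes \eqref{close}. Finally, multiply \eqref{proj} by $\chi\in\mathcal Q$ and integrate by parts. Since $\nabla\chi$ is affine and $\Theta_n$ has mass $M_n$ and center $\xi_n$, \eqref{self} yields \eqref{cons}. Without the ring one simply omits $h_a$ and $\tilde e$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{expand}]
All limits and error terms below are uniform on $\Lambda$.

\medskip\noindent
{\bf Step 1.} The limit $a\to0$. By \eqref{close}, each $v_n$ tends to $v_n^0$, and $\Theta^c$ tends to the measure $\delta_0+\sigma$, where $\sigma=\sum\sigma_\nu+h$. Since the $b_j'$ form an equilibrium,
\[
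\hat v_j\to\int\nabla G(b_j'-y)\,d\sigma(y)=\rho^{\beta+1}\int(\nabla G)(b_j-\rho y)\,d\sigma(y).
\]
It follows that $E(f)\to\int f(\rho y)\,d\sigma(y)$ for $f$ in the basis \eqref{basis}, and hence for all $f\in\mathcal F$.

\medskip\noindent
{\bf Step 2.} The limit $\rho\to0$. By \eqref{far}, the ring tends to $h=h[\eta\gamma,\sum G*\sigma_\nu]$. With this $h$ in the definition of $\sigma$, \eqref{lead} shows that \eqref{Gc} tends to $\eta^{-1}\int P_i\,d\sigma$. The vectors $v_\nu^\pm$ tend to
\begin{equation}\label{vpm}
\bar v_\nu^\pm=\mu_\nu^\mp\nabla G(z_\nu^\pm-z_\nu^\mp)+\nabla G(z_\nu^\pm)+\nabla U_\nu(z_\nu^\pm),\qquad U_\nu=G*(\sigma-\sigma_\nu).
\end{equation}

\medskip\noindent
{\bf Step 3.} The limit $\eta\to0$. By \eqref{dipole}, $\sum G*\sigma_\nu=O(\eta)$ on $\bar A$. So \eqref{ringest} gives $h=\eta\sum\gamma_l\omega_l+O(\eta^2)$, and therefore
\[
\eta^{-1}\int P_i\,d\sigma\to\mathcal M(\lambda)[P_i].
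\]
For the same reasons, in $C^3$ of a fixed neighborhood of $z_\nu$,
\begin{equation}\label{Unu}
\eta^{-1}U_\nu\to\sum_{\nu'\ne\nu}p_{\nu'}D_{z'}G(\cdot-z')\big|_{z'=z_{\nu'}}+\sum_l\gamma_l\,G*\omega_l.
\end{equation}
In particular $\nabla U_\nu=O(\eta)=O(\tau_\nu^2)$. We insert \eqref{pair} in \eqref{vpm}, omitting the index $\nu$. We have $z^+-z^-=z\tau(1+\ii\tau^{3/2}u_3)$ and $|z^+-z^-|=r\tau(1+O(\tau^3))$. Thus
\begin{align*}
\mu^+\nabla G(z^--z^+)&=zr^{-\beta-2}\big(1+\tau^{3/2}(u_1+\ii u_3)+O(\tau^3)\big),\\
\mu^-\nabla G(z^+-z^-)&=zr^{-\beta-2}(1+\tau)^{-\beta-1}\big(1+\tau^{3/2}(u_2+\ii u_3)+O(\tau^3)\big),
\end{align*}
while
\[
\nabla G(z^-)=-zr^{-\beta-2},\qquad\nabla G(z^+)=-zr^{-\beta-2}\big((1+\tau)^{-\beta-1}+O(\tau^{5/2})\big).
\]
The main terms cancel, and we are left with
\[
\bar v^-=\frac{z\,\tau^{3/2}}{r^{\beta+2}}\big(u_1+\ii u_3+O(\tau^{1/2})\big),\qquad\bar v^+=\frac{z\,\tau^{3/2}}{r^{\beta+2}}\big(u_2+\ii u_3+O(\tau^{1/2})\big).
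\]
This gives the required limit of \eqref{Ga}.

In \eqref{Gb}, the first two terms of \eqref{vpm} contribute exactly zero, because $\nabla G(y)$ is odd and parallel to $y$. What remains is
\[
\eta^{-2}p_\nu^{-1}\int\partial_\vt U_\nu\,d\sigma_\nu=D\partial_\vt(\eta^{-1}U_\nu)(z_\nu)+O(\tau_\nu^{1/2}),
\]
by \eqref{dipole}. The functions $G*\omega_l$ are radial, so by \eqref{Unu} this tends to $\mathcal T_\nu(\lambda)$.
\end{proof}

\section{On Theorems~\ref{nondeg} and~\ref{sharp}}\label{s:sign}

We no longer assume that $b_1=0$ and $m_1=1$.

\begin{proof}[Proof of Theorem~\ref{nondeg}]
Let $\mathbf n(\boldsymbol\xi)=(\nabla^\perp\Phi(\xi_j))_{j=1}^k$. The function $\mathcal H$ is invariant under the flow of $\mathbf n$, and $\mathbf n(\mathbf b)\ne0$ because $k\ge2$. Thus $\mathbf n(\mathbf b)$ spans the kernel of $D^2\mathcal H(\mathbf b)$.

Let $\boldsymbol\xi$ vary in a small ball around $\mathbf b$ in the hyperplane orthogonal to $\mathbf n(\mathbf b)$. Apply Proposition~\ref{glue} without the ring, with $M_j=m_j$ and $a=\ve$. Then $(m_jv_j)_j=\nabla\mathcal H(\boldsymbol\xi)+O(\ve)$. The projection of $\nabla\mathcal H$ onto the hyperplane has a non-degenerate zero at $\mathbf b$. By Brouwer degree there is $\boldsymbol\xi=\mathbf b+O(\ve)$ such that $(m_jv_j)_j=t\,\mathbf n(\mathbf b)$ for some $t\in\R$. Identity \eqref{cons} with $\chi=\Phi$ gives $t\,\mathbf n(\mathbf b)\cdot\mathbf n(\boldsymbol\xi)=0$. So $t=0$, and \eqref{proj} reduces to \eqref{steady}.
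\end{proof}

For the Euler equation we combine a Pohozaev identity with the isoperimetric inequality. This idea goes back to Lions \cite{Lions}. A related argument for steady Euler flows is due to G\'omez-Serrano, Park, Shi and Yao \cite{GPSY}.

\begin{proof}[Proof of Theorem~\ref{sharp} for $s=1$]
Take any stationary equilibrium with $k\ge2$, and any $\ve$ for which the balls $\mathcal B_j=B_\ve(b_j)$ have disjoint closures. Multiplying \eqref{equil} by $m_jb_j$ and summing gives $\sum_{i\ne j}m_im_j=0$.

Suppose that $\Theta$ is a solution satisfying \eqref{signed}. We use here the normalization $-\Delta\Psi=\Theta$. By \eqref{steady}, $\Theta\nabla\Psi=\nabla H$ for some $H\in C_c^\infty(\bigcup\mathcal B_j)$. Symmetrizing the double integral, we find
\begin{equation}\label{poh}
8\pi\int H=-4\pi\int\Theta\,x\cdot\nabla\Psi=\Big(\sum_jm_j\Big)^2=\sum_jm_j^2.
\end{equation}

Fix $j$. Changing the sign of $\Theta$ does not change $H$, so we may assume that $\Theta\ge0$ in $\mathcal B_j$. For $t>0$ let $\mathcal D_t=\{x\in\mathcal B_j:H>t\}$ and $M(t)=\int_{\mathcal D_t}\Theta$. Almost every $t$ is a regular value of $H$. For such $t$, on $\partial\mathcal D_t$ we have $\Theta>0$, and $\nabla\Psi$ is a nonzero inward normal. Hence
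\[
M(t)=\int_{\partial\mathcal D_t}|\nabla\Psi|,\qquad-M'(t)=\int_{\partial\mathcal D_t}\frac\Theta{|\nabla H|}=\int_{\partial\mathcal D_t}\frac1{|\nabla\Psi|}.
\]
The Cauchy--Schwarz and isoperimetric inequalities give $-MM'\ge|\partial\mathcal D_t|^2\ge4\pi|\mathcal D_t|$. Since $M^2$ is nonincreasing,
\[
m_j^2\ge M(0^+)^2\ge8\pi\int_0^\infty|\mathcal D_t|\,dt\ge8\pi\int_{\mathcal B_j}H.
\]

By \eqref{poh}, all these inequalities are equalities. Take $j=1$. For almost every small $t$, the set $\mathcal D_t$ is a disc, and $\Psi$ and $\partial_\nu\Psi$ are constant on its boundary. Letting $t\to0$, the same holds for $\mathcal D=\bigcup_t\mathcal D_t$, whose closure lies in $\mathcal B_1$. Also $\Theta=0$ in $\mathcal B_1\setminus\mathcal D$, since $M(0^+)=|m_1|$.

Let $x_0$ be the center of $\mathcal D$. By uniqueness in the Cauchy problem for the Laplacian, $\Psi=c_1+c_2\log|x-x_0|$ in $\mathcal B_1\setminus\mathcal D$. By analyticity the same formula holds outside $\bigcup\mathcal B_j$. The flux of $\nabla\Psi$ through $\partial\mathcal B_2$ is then zero, which contradicts $m_2\ne0$.
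\end{proof}

For $s<1$ we need an equilibrium in which each vortex sits at a strict local maximum of its own interaction energy. From now on $\Phi=0$ and $0<\beta<2$.

\begin{lemma}\label{example}
There is a stationary equilibrium for which all the $2\times2$ matrices
\[
\partial_{b_j}^2\mathcal H(\mathbf b)=m_j\sum_{i\ne j}m_i\nabla^2G(b_j-b_i)
\]
are negative definite.
\end{lemma}

\begin{proof}
We will use the formula
\begin{equation}\label{hess}
\nabla^2G(y)=\frac{\beta}{2|y|^{\beta+2}}\,\mathrm{Id}+\frac{\beta+2}{2|y|^{\beta+4}}\begin{pmatrix}y_1^2-y_2^2&2y_1y_2\\2y_1y_2&y_2^2-y_1^2\end{pmatrix}.
\end{equation}

\medskip\noindent
{\bf Step 1.} A staggered double row. Let $\varrho_n^2=(n-\frac12)^2+d^2$, and consider the equation for $d$
\begin{equation}\label{row}
\sum_{n\ge1}n^{-\beta-2}=\sum_{n\ge1}\frac{(n-\frac12)^2-d^2}{\varrho_n^{\beta+4}}.
\end{equation}
At $d=0$ the right-hand side is the larger one. At $d=\frac12$ it is the smaller one, because its first term vanishes and its $n$-th term is less than $(n-1)^{-\beta-2}$ for $n\ge2$. We fix a solution $d\in(0,\frac12)$.

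For $n\ge2$, the $n$-th term on the right is at least $n(n-1)(n^2-n+\frac12)^{-2-\beta/2}$. This is at least $n^{-\beta-2}$, since $n^3(n-1)-(n^2-n+\frac12)^2=n(n-1)^2-\frac14>0$. So the first term on the right is at most $1$, and
\begin{equation}\label{first}
(\tfrac14-d^2)\varrho_1^{-\beta-2}\le\varrho_1^2<\tfrac12.
\end{equation}

\medskip\noindent
{\bf Step 2.} The equilibrium. For large $N$ let $w=2\pi d/N$ and $q=e^{\beta w/2}$. We place a mass $m_0$ at $0$, masses $m_+$ at $e^{w/2}e^{2\pi\ii l/N}$, and masses $m_-$ at $e^{-w/2}e^{\pi\ii(2l+1)/N}$, for $0\le l<N$. Put
\begin{gather*}
\Omega(t)=(2\sin\tfrac t2)^{-\beta},\qquad Q_l=2\cosh w-2\cos\tfrac{(2l+1)\pi}N,\\
\Sigma=\frac12\sum_{l=1}^{N-1}\Omega\big(\tfrac{2\pi l}N\big),\qquad X=\frac12\sum_{l=0}^{N-1}Q_l^{-\beta/2},\qquad Y=\sinh w\sum_{l=0}^{N-1}Q_l^{-\beta/2-1}.
\end{gather*}
By symmetry, \eqref{equil} reduces to the two radial equations
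\[
m_0+m_\pm\Sigma+m_\mp q^{\pm1}(X\pm Y)=0.
\]
They are solved by
\[
m_\pm=q^{\pm1}(X\pm Y)-\Sigma,\qquad m_0=Y^2-X^2+\Sigma^2.
\]
As $N\to\infty$, $Y$ is comparable to $N^{\beta+1}$, while $X+\Sigma\le CN^\beta\sum_{l\le N}l^{-\beta}=o(Y)$. Hence $m_\pm\sim\pm Y$ and $m_0\sim Y^2$.

\medskip\noindent
{\bf Step 3.} The vortices on the two circles. At such a vortex, use tangential and radial coordinates, and multiply the matrix in the statement by $Y^{-2}(2\pi/N)^{\beta+2}$. The central vortex contributes $O(1/N)$. By dominated convergence, the rest tends to
\[
\sum_{n\in\mathbb Z\setminus\{0\}}\nabla^2G(n,0)-\sum_{n\in\mathbb Z}\nabla^2G(n-\tfrac12,d).
\]
By \eqref{hess} and \eqref{row}, this limit equals $\beta\sum_{n\ge1}(n^{-\beta-2}-\varrho_n^{-\beta-2})\,\mathrm{Id}$. The sum is negative, because the right-hand side of \eqref{row} is less than $\sum\varrho_n^{-\beta-2}$.

\medskip\noindent
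{\bf Step 4.} The central vortex. By symmetry its matrix is $\frac12\beta Nm_0\,\mathrm{Id}$ times
\[
m_+q^{-1}e^{-w}+m_-qe^{w}\le2\cosh w\,(X-Y\tanh w-\Sigma).
\]
We have
\[
2(X-Y\tanh w)=\sum_{l=0}^{N-1}(Q_l-2\sinh w\tanh w)\,Q_l^{-\beta/2-1}.
\]
The function $\Omega$ is convex on $(0,2\pi)$. So for $1\le l\le N-2$ the $l$-th term is at most
\[
\Omega\big(\tfrac{(2l+1)\pi}N\big)\le\tfrac12\Omega\big(\tfrac{2\pi l}N\big)+\tfrac12\Omega\big(\tfrac{2\pi(l+1)}N\big),
\]
and these terms add up to at most $2\Sigma-\Omega(2\pi/N)$. The two remaining terms add up to
\[
\big(2(\tfrac14-d^2)\varrho_1^{-\beta-2}+o(1)\big)\,\Omega(2\pi/N).
\]
By \eqref{first}, $X-Y\tanh w<\Sigma$ for large $N$, which finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp} for $s<1$]
Take the equilibrium $\mathbf b$ of Lemma~\ref{example}. Suppose that $\Theta$ is a solution satisfying \eqref{signed}, with $\ve$ small. Then $\Theta/m_j$ is a probability density on $B_\ve(b_j)$. Let $\bar b_j$ be its mean and $\mathsf C_j$ its covariance matrix, and let $J=\sum\tr\mathsf C_j$. We have $0<J\le k\ve^2$. Put
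\[
\mathcal K(\boldsymbol\xi)=\frac12\sum_j\tr\big(\mathsf C_j\,\partial_{b_j}^2\mathcal H(\boldsymbol\xi)\big).
\]
By Lemma~\ref{example}, $\mathcal K(\bar{\mathbf b})\le-c_0J$ for some $c_0>0$ independent of $\ve$.

The identities \eqref{force} say that $\nabla\mathcal H$ has mean zero for the product of the $k$ densities. Taylor expansion at $\bar{\mathbf b}$ gives
\begin{equation}\label{taylor}
\nabla\mathcal H(\bar{\mathbf b})+\nabla\mathcal K(\bar{\mathbf b})=O(\ve J).
\end{equation}
In particular $|\nabla\mathcal H(\bar{\mathbf b})|\le CJ$. The functions $\mathcal H$ and $\mathcal K$ are homogeneous of degrees $-\beta$ and $-\beta-2$. Hence $\mathcal H(\mathbf b)=0$, and the scalar product of \eqref{taylor} with $\bar{\mathbf b}$ gives
\[
\beta\,\mathcal H(\bar{\mathbf b})=-(\beta+2)\,\mathcal K(\bar{\mathbf b})+O(\ve J)\ge c_0J.
\]

Since $\mathcal H$ is real analytic near $\mathbf b$, the \L ojasiewicz inequality \cite{Loj} provides $\varsigma\in(0,1)$ and $C$ such that $|\mathcal H-\mathcal H(\mathbf b)|^\varsigma\le C|\nabla\mathcal H|$ near $\mathbf b$. Therefore $J^\varsigma\le CJ$, which is impossible for small $\ve$.
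\end{proof}

\end{document}
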